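# A sharp Liouville theorem for $-\Delta_m u=u^p+M|\nabla u|^q$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $1<m<N$ and $M>0$. We prove that $-\Delta_mu=u^p+M|\nabla u|^q$ has no positive solution in $\mathbb R^N$ if $0<p\le m^*$ and $0<q\le q^*$, where $m^*$ is the Sobolev exponent and $q^*$ is explicit. For $m=2$ both exponents equal $\frac{N+2}{N-2}$. Neither bound can be raised: for every $q>q^*$, solutions exist even for some subcritical $p$. We also show that for $p>m-1$ and $q\ge\frac{mp}{p+1}$ a positive entire solution exists if and only if a radial one does, and we prove universal local estimates with constants independent of $M$.

## 1. Introduction

Let $N\ge2$, $m>1$ and $p,q>0$. We study $C^1$ weak solutions of
$$-\Delta_m u=u^p+M|\nabla u|^q. \tag{1}$$
"Entire" means defined on $\mathbb R^N$. Put
$$\mu=\frac1{m-1},\qquad m'=\frac m{m-1},\qquad q_c=\frac{mp}{p+1},\qquad \bar p=\frac{(m-1)(N+3)}{N-1},$$
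and, when $m<N$,
$$m_*=\frac{N(m-1)}{N-m},\qquad m^*=\frac{N(m-1)+m}{N-m},\qquad q_*=\frac{N(m-1)}{N-1}.$$

### Previous results

For $M=0$ there is no positive entire solution when $p<m^*$, by Gidas–Spruck [GS] and Serrin–Zou [SZ2]. For $M>0$, the best nonexistence results we know are the following.

- Test function methods cover $N\le m$, or $p\le m_*$, or $m-1<q<q_*$ (Mitidieri–Pohozaev [MP]).
- Filippucci, Sun and Zheng [FSZ, Theorem 1.9] cover $m-1<p<\bar p$ and $m-1<q<\frac{(N+2)(m-1)}N$. In that range they prove $|\nabla u^d|\le C\operatorname{dist}(x,\partial\Omega)^{-1-md/(p-m+1)}$ in any domain $\Omega$, for some $d>0$. The case $m=2$ is due to Bidaut-Véron, García-Huidobro and Véron [BGV1].
- He and Wang [HW] prove logarithmic gradient estimates, also on manifolds, in a larger part of the square $p,q\le\bar p$.
- On the scale-invariant curve $q=q_c$, Ma, Wu and Zhang [MWZ] reach the Sobolev exponent when $m=2$. For general $m$, Wu and Zhang [WZ] treat subcritical $p$ with $|M|$ small, and [FSZ] treats large $M$.
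- For $m=2$, Liang and Zhang [LZ] treat the other positive exponents under an upper or lower bound on $u$, or for large $M$. Radial ground states are excluded in [BGV1] for $m=2$, subcritical $p$ and $1<q\le p$.

### New results

For $m<N$ define
$$q^*=\begin{cases}(m-1)\dfrac{N+m'}{N-m'}&\text{if }N>m',\\[2mm] \infty&\text{if }N\le m',\end{cases}$$
and
$$\delta=N-m'-\frac{N(m-1)+m}{q},\qquad p^\sharp(q)=\frac{N(m-1)+m}{N-m+\frac{m-1}4\,\delta_+^2}.$$
Thus $p^\sharp(q)\le m^*$, and the conditions $p^\sharp(q)=m^*$, $\delta\le0$ and $q\le q^*$ are equivalent.

**Theorem A (Liouville theorem).** *Let $1<m<N$, $M>0$, $q>0$ and $0<p\le p^\sharp(q)$. Then (1) has no positive entire solution. In particular, this holds whenever*
$$0<p\le m^*\quad\text{and}\quad 0<q\le q^*.$$

**Theorem B (sharpness).** *Let $1<m<N$ and $M>0$. Equation (1) has a bounded positive radial entire solution in each of the following cases:*

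*(a) $p>m^*$ and $q>q_c$;*

*(b) $q>q^*$ and $m^*-\varepsilon<p\le m^*$, where $\varepsilon=\varepsilon(N,m,q)>0$.*

So for $p=m^*$, positive entire solutions exist if and only if $q>q^*$. For $q_c<q\le q^*$, they exist if and only if $p>m^*$.

**Theorem C (reduction to radial solutions).** *Let $m>1$ and $p>m-1$. Assume either $q>q_c$ and $M>0$, or $q=q_c$ and $M\in\mathbb R$. Then (1) has a positive entire solution if and only if it has a positive radial entire solution.*

**Theorem D (universal estimate).** *Let $p,q>m-1$. If $m<N$, assume also $p<m^*$ and $p\le p^\sharp(q)$. There is $C=C(N,m,p,q)$ such that, for every $M\ge0$, every positive solution of (1) in a domain $\Omega$ satisfies*
$$\frac{|\nabla u|}{u}+u^{\frac{p-m+1}{m}}+M|\nabla u|^{q-m+1}\le \frac{C}{\operatorname{dist}(x,\partial\Omega)}.$$

Theorem D gives the estimate of [FSZ, Theorem 1.9] for every $d>0$.

The region in Theorem A contains the whole square $0<p,q\le\bar p$. Since $p^\sharp$ is nonincreasing, it suffices to check that $\bar p<p^\sharp(\bar p)$. At $q=\bar p$ we have $\delta=2(N-1-(N+1)\mu)/(N+3)$. If $\delta\le0$, the inequality reads $(N-1)\mu+(N+3)/\mu>2(N-1)$. If $\delta>0$, it reads $\delta<2(1-\mu)$. Both are true.

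We do not treat the range $p>m^*$, $q_*<q<q_c$. For $q>q^*$ we do not determine the exact existence range in $p$, although Theorem C reduces it to an ODE question.

### Method and credit

We compare $|\nabla u|$ with the gradients of radial profiles in a real dimension $n$ slightly larger than $N$, and slide these profiles until they touch $u$. A Pohozaev-type identity settles the radial problem and produces $q^*$. The same quadratic form then excludes concentration when $p=m^*$.

Gradient comparison with ODE models goes back to Modica [Mo] and Kröger [K]. Radial models for semilinear equations are used in [ABBM], [EM] and [Su]. Maximum principle proofs of optimal Liouville theorems were given by Lu [Lu] for the Lane–Emden equation, and by Wu, Yan and Zhu [WYZ] for the product $u^p|\nabla u|^q$. Pohozaev functions containing a term $u|u'|^q$ appear in [SZ1] and [BGV1]. The vector field in Section 5 is a perturbation of the one in [SZ2], and the rescaling arguments follow [PQS].

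## 2. Preliminaries

We use the following standard facts.

**(F1)** [D, T] If $-\Delta_mu=F$ in $B_2$ and $|u|+|F|\le K$, then $u$ is bounded in $C^{1,\beta}(B_1)$, with $\beta>0$ and the bound depending only on $N,m,K$. By Schauder theory, solutions of (1) are smooth where $u>0$ and $\nabla u\neq0$.

**(F2)** [Se] Positive entire $m$-harmonic functions are constant.

**(F3)** [MP, SZ2] The inequality $-\Delta_mu\ge u^p$, with $p>0$, has no positive entire solution if $N\le m$, or if $N>m$ and $p\le m_*$.

**(F4)** (Doubling lemma, [PQS, Lemma 5.1].) Let $\mathcal M\ge0$ be continuous in $\Omega$, with $\mathcal M(y)>0$ and $\mathcal M(y)\operatorname{dist}(y,\partial\Omega)>2j>0$. The distance is $\infty$ if $\Omega=\mathbb R^N$. Then there is $x$ such that $\mathcal M(x)\ge\mathcal M(y)$, the ball $B_{j/\mathcal M(x)}(x)$ lies in $\Omega$, and $\mathcal M\le2\mathcal M(x)$ on that ball.

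If $p>m-1$ and $u$ solves (1), then
$$\ell^{\frac m{p-m+1}}u(x_0+\ell\,\cdot)\quad\text{solves (1) with $M$ replaced by}\quad M\ell^{\frac{(p+1)(q_c-q)}{p-m+1}}. \tag{2}$$
Limits of solutions are always taken along subsequences in $C^1_{\rm loc}$, using (F1).

### A Bochner inequality

Let $u$ be smooth on an open set where $w=|\nabla u|>0$, and suppose $-\Delta_mu=f(u,w)$ there. Let $f(t,w)$ and $h(t,w)$ be smooth. Write $\nu=\nabla u/w$, and let $\nabla_T$ denote the part of the gradient orthogonal to $\nu$. Put
$$\Theta=h-f,\qquad \xi=(m-1)w^{m-2}\partial_\nu w,\qquad \zeta=\xi-\Theta,$$
$$J=w^{m-1}\big(\zeta\nu+w^{m-2}\nabla_Tw\big).$$

**Lemma 1.** *With $c_0=\min\{1,2(m-1)\}$,*
$$\operatorname{div}J\ge\mathcal G+\mathcal B\zeta+c_0w^{2-2m}|J|^2,$$
*where*
$$\mathcal G=\frac{h^2}{N-1}+(h-f)(h-\mu wh_w)-w^mh_t,\qquad \mathcal B=\frac{2N}{N-1}h-2f-\mu wh_w.$$

*Proof.* Let $V=w^{m-2}\nabla u$ and $\mathcal A=I+(m-2)\nu\otimes\nu$. Then $DV=w^{m-2}\mathcal AD^2u$, $\operatorname{div}V=-f$, and $J=(V\cdot\nabla)V-\Theta V$. Hence
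$$\operatorname{div}J=\operatorname{tr}\big((DV)^2\big)-V\cdot\nabla h+\Theta f,\qquad V\cdot\nabla h=w^mh_t+\mu wh_w\xi .$$
Take an orthonormal frame with $e_1=\nu$. The $(1,1)$ entry of $DV$ is $\xi$. Its tangential block is symmetric with trace $-f-\xi$. Therefore
$$\operatorname{tr}\big((DV)^2\big)\ge\xi^2+\frac{(f+\xi)^2}{N-1}+2(m-1)w^{2m-4}|\nabla_Tw|^2 .$$
Substitute $\xi=\Theta+\zeta$ and $f+\xi=h+\zeta$, and expand. ∎

**Lemma 2.** *In the same setting, suppose $w\le\phi(u)$ near $x_0$, with equality at $x_0$, where $\phi>0$ is smooth. Put $\Theta=(m-1)\phi^{m-1}\phi'$ and $\bar h(t)=f(t,\phi(t))+\Theta(t)$. Then, at $t=u(x_0)$,*
$$\frac{\bar h^2}{N-1}+\Theta\bar h-\phi^m\bar h'\le0. \tag{3}$$

*Proof.* Take $h(t,w)=f(t,w)+\Theta(t)$ in Lemma 1. Then $J=w^{m-2}\mathcal A\nabla\Psi$ with $\Psi=(w^m-\phi(u)^m)/m$. Since $\Psi$ has a local maximum at $x_0$, we have $J=0$ and $\operatorname{div}J\le0$ there. Thus $\mathcal G\le0$ at $x_0$. This is (3), because $\phi^m\bar h'=w^mh_t+\mu\Theta wh_w$ at that point. ∎

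The next consequence is well known.

**Lemma 3.** *An entire solution of $-\Delta_mv=D|\nabla v|^q$, $D>0$, with bounded gradient is constant.*

*Proof.* Otherwise a limit of functions $v(x_j+\cdot)-v(x_j)$ is a solution whose gradient attains a positive maximal length. This contradicts (3) with $\phi$ constant. ∎

## 3. Radial profiles and the sliding argument

In this section $p,q>m-1$, $M\in\mathbb R$, and $f(t,w)=t^p+Mw^q$. For real $n>1$, $a\ge0$ and $\alpha>0$, the *profile* $(n,a,\alpha)$ is the solution of
$$U'=-W,\qquad (W^{m-1})'+\frac{n-1}rW^{m-1}=f(U,W),\qquad U(a)=\alpha,\quad W(a)=0, \tag{4}$$
on the maximal interval $(a,R)$ on which $U>0$ and $0<W<\infty$.

**Existence, uniqueness and continuity.** Write $W^{m-1}(a+\rho)=\rho\,\omega(\rho)$. Then (4) becomes
$$\omega(\rho)=\int_0^1\Big(\frac{a+\theta\rho}{a+\rho}\Big)^{n-1}f(U,W)(a+\theta\rho)\,d\theta,\qquad U(a+\rho)=\alpha-\int_0^\rho(\tau\omega(\tau))^\mu d\tau.$$
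The kernel lies between $\theta^{n-1}$ and $1$. For small $\rho_0$, the right side is therefore a contraction on the continuous functions on $(0,\rho_0]$ with $\alpha^p/(2n)\le\omega\le2\alpha^p$. The choice of $\rho_0$ is locally uniform in $(n,a,\alpha,p,M)$.

The functions $U(a+\cdot)$ and $W^{m-1}(a+\cdot)$ are uniformly Lipschitz on $[0,\rho_0]$. By compactness and uniqueness they depend continuously on these parameters, including at $a=0$. Beyond $a+\rho_0$ the ODE is regular. For $a=0$,
$$W^{m-1}=(\alpha^p/n+o(1))\,r\qquad\text{as }r\to0. \tag{5}$$

We say that the profile *terminates* if $R<\infty$. If $(N,0,\alpha)$ does not terminate, then $U(|x|)$ is a bounded positive entire solution of (1).

For a terminating profile, $W$ has a limit $W(R)\in(0,\infty]$. If $M\ge0$, this holds because $r^{n-1}W^{m-1}$ increases. If $M\le0$, then $(W^{m-1})'\le\alpha^p$, so $W$ is bounded. In that case $-CW^{m-1}\le(W^{m-1})'\le C$ near $R$, so the limit exists and is finite and positive. Whenever $W(R)<\infty$, maximality gives $U(R)=0$.

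For a terminating profile define $\phi=\phi_{n,a,\alpha}:[0,\infty)\to[0,\infty]$ by
$$\phi(U(r))=W(r)\ \ (a\le r\le R),\qquad \phi=0\ \text{ on }[\alpha,\infty),\qquad \phi=\infty\ \text{ on }[0,U(R)).$$
Note that $\phi>0$ on $[0,\alpha)$.

**Lemma 4.** *The set of terminating $(n,a,\alpha)$ is relatively open. On this set, $\phi_{n,a,\alpha}(t)$ is jointly continuous in $(n,a,\alpha,t)$, with values in $[0,\infty]$.*

*Proof.* Only the behaviour near $R$ needs discussion.

If $W(R)<\infty$, use $t=U$ as the independent variable. The resulting system for $(r,W)$ is continuous in $t\ge0$ and smooth in $r,W>0$ and $n$. So continuous dependence holds down to $t=0$.

If $W(R)=\infty$, then $M>0$. Given a large $L$, choose $r_1\in(\max\{a,R/2\},R)$ with $W(r_1)>L$. The same inequality holds for nearby profiles. Since $q>m-1$ and $L$ is large, they satisfy $(W^{m-1})'\ge\frac M2W^q$ for $r\ge r_1$. Hence they terminate and have $\phi>L$ on $[0,U(r_1)]$. ∎

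**Proposition 5.** *Suppose that for every $L>0$ there are $a_1\ge0$ and $\alpha_1>L$ such that:*

*(i) the profiles $(N,a,\alpha_1)$ with $0\le a\le a_1$, and $(N,0,\alpha)$ with $0<\alpha\le\alpha_1$, terminate;*

*(ii) $\phi_{N,a_1,\alpha_1}>L$ on $[0,L]$.*

*Then every nonnegative solution $u\in W^{1,\infty}(\mathbb R^N)$ of (1) vanishes identically.*

*Proof.* Suppose $\alpha_0=\sup u>0$. Let $K$ be the closure of $\{(u(x),|\nabla u(x)|):x\in\mathbb R^N\}$, and choose $L$ with $K\subset[0,L]^2$. Let $\Gamma$ be the polygonal path from $(a_1,\alpha_1)$ through $(0,\alpha_1)$ to $(0,\alpha_0)$.

By Lemma 4 and compactness, we can fix $n>N$ such that all profiles $(n,a,\alpha)$ with $(a,\alpha)\in\Gamma$ terminate and $\phi_{n,a_1,\alpha_1}>L$ on $[0,L]$. Let
$$\Gamma_0=\{(a,\alpha)\in\Gamma:\ w<\phi_{n,a,\alpha}(t)\text{ for all }(t,w)\in K\}.$$
This set is open in $\Gamma$ and contains $(a_1,\alpha_1)$. It does not contain $(0,\alpha_0)$, because $K$ has a point with $t=\alpha_0$. So there is $(a,\alpha)\in\overline{\Gamma_0}\setminus\Gamma_0$.

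For the corresponding $\phi$ we have $w\le\phi(t)$ on $K$, with equality at some $(t_0,w_0)\in K$. A limit of translates of $u$ is then an entire solution $v$ with
$$0\le v\le\alpha,\qquad |\nabla v|\le\phi(v),\qquad v(0)=t_0,\qquad |\nabla v(0)|=\phi(t_0).$$
We show that every value of $t_0$ is impossible.

*Case $t_0=0$.* Then $\nabla v(0)=0$, whereas $\phi(0)>0$.

*Case $0<t_0<\alpha$.* Here $0<\phi(t_0)<\infty$, so Lemma 2 applies. Along the profile $d/dt=-W^{-1}d/dr$, and (4) gives
$$\Theta=-(W^{m-1})',\qquad \bar h=\frac{n-1}{r}W^{m-1}>0,\qquad \phi^m\bar h'=\Theta\bar h+\frac{\bar h^2}{n-1}.$$
So (3) says that $\frac1{N-1}\le\frac1{n-1}$, which is false.

*Case $t_0=\alpha$.* Then $\alpha=\alpha_0<\alpha_1$, so $a=0$. Near the origin let $d=U^{-1}(v)$. This function is continuous, $d(0)=0$, and $|\nabla d|\le1$ where $d>0$. Hence $d(x)\le|x|$. By (5),
$$|\nabla v(x)|^{m-1}\le W(d(x))^{m-1}\le(\alpha^p/n+o(1))|x|.$$
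The divergence theorem now gives, as $\rho\to0$,
$$(\alpha^p+o(1))|B_\rho|=\int_{B_\rho}f(v,|\nabla v|)\le\int_{\partial B_\rho}|\nabla v|^{m-1}\le\Big(\frac Nn\alpha^p+o(1)\Big)|B_\rho|.$$
This again contradicts $n>N$. ∎

## 4. A Pohozaev identity

Let $m<N$, $p,q>m-1$, $M\ge0$ and $n=N$. Put
$$\gamma=\frac{m-1}{N-m},\qquad k=\mu q-1>0,\qquad \kappa=1-k(N-1),\qquad g=\frac1{N+1+k}.$$
Along a profile define
$$X=\frac{rW}U,\qquad Y=\frac{rU^p}{W^{m-1}},\qquad Z=MrW^{q-m+1}.$$
With a dot denoting $r\,d/dr$, equation (4) gives
$$\begin{aligned}\dot X&=X\big(X+\mu(Y+Z)-1/\gamma\big),\\ \dot Y&=Y(N-pX-Y-Z),\\ \dot Z&=Z\big(\kappa+k(Y+Z)\big).\end{aligned} \tag{6}$$
For constants $\lambda_1,\lambda_2>0$ and $\lambda_3\ge0$ set
$$\Sigma=\lambda_1X+\lambda_2Y+\lambda_3Z,\qquad \Lambda=\Sigma-1,\qquad P=-\mu\lambda_1X+\lambda_2Y-k\lambda_3Z,$$
$$T=\Sigma+(N-1)P=-\frac{\lambda_1}\gamma X+N\lambda_2Y+\kappa\lambda_3Z .$$
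By (6),
$$\dot\Lambda+T\Lambda=Q:=\Sigma T-(Y+Z)P+\lambda_1X^2-p\lambda_2XY. \tag{7}$$
Expanded, this quadratic form is
$$\begin{aligned}Q={}&\lambda_1\Big(1-\frac{\lambda_1}\gamma\Big)X^2+\lambda_2(N\lambda_2-1)Y^2+\lambda_3(k+\kappa\lambda_3)Z^2\\&+\Big(\mu\lambda_1-p\lambda_2+\lambda_1\lambda_2\Big(N-\frac1\gamma\Big)\Big)XY+\lambda_1\Big(\mu+\lambda_3\Big(\kappa-\frac1\gamma\Big)\Big)XZ\\&+\big(k\lambda_3-\lambda_2+\lambda_2\lambda_3(N+\kappa)\big)YZ.\end{aligned} \tag{8}$$
For $\lambda_2=1/N$ and $\lambda_3=g$ it reduces to
$$Q=\lambda_1\Big(1-\frac{\lambda_1}\gamma\Big)X^2+\frac{\lambda_1(N+m')-p}{N}XY-\lambda_1g(k+1)\delta\,XZ+g^2(k+1)^2Z^2. \tag{9}$$
Note that $\gamma(N+m')=m^*$. So for $p=m^*$, $\lambda_1=\gamma$ and $\lambda_2=1/N$,
$$Q=Z\Big(e_1X+\frac{\lambda_3-g}{Ng}\,Y+e_3Z\Big), \tag{10}$$
where $e_1\to-\gamma g(k+1)\delta$ and $e_3\to g^2(k+1)^2$ as $\lambda_3\to g$.

Let $I(r)>0$ solve $\dot I=TI$. If $a=0$, then $(X,Y,Z)\to(0,N,0)$ as $r\to0$, by (5). So $T\to N^2\lambda_2>0$ and $I\Lambda\to0$. Hence
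$$I(r)\Lambda(r)=\int_0^rIQ\,\frac{d\rho}\rho\qquad\text{when }a=0. \tag{11}$$

**Proposition 6.** *Assume either $M>0$ and $p\le p^\sharp(q)$, or $M=0$ and $p<m^*$. Then every profile $(N,a,\alpha)$ terminates, and every nonnegative solution $u\in W^{1,\infty}(\mathbb R^N)$ of (1) vanishes identically.*

*Proof.* Take $\lambda_2=1/N$ and $\lambda_3=g$. If $M=0$, take $\lambda_1=\gamma$, so that $Q=\frac{m^*-p}NXY>0$. If $M>0$, take $1/\lambda_1=1/\gamma+\delta_+^2/4$. Then $\lambda_1(N+m')=p^\sharp(q)$, and (9) gives
$$Q\ge\big(\tfrac12\lambda_1\delta_+X-g(k+1)Z\big)^2\ge0 .$$

*Step 1: $\Lambda>0$ on $(a,R)$.* If $a>0$, then $Y\to\infty$ as $r\downarrow a$, and $I\Lambda$ is nondecreasing by (7). If $a=0$, use (11). For $M>0$, the form $Q$ cannot vanish on a whole interval $(0,\rho)$, because $Z/X=MUW^{q-m}$ is not constant there.

*Step 2: $R<\infty$.* Suppose $R=\infty$. Since $\dot X\ge X(X-1/\gamma)$ and $X$ does not blow up, $X\le1/\gamma$. Since $\lambda_1\le\gamma$ and $g<1/N$,
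$$\gamma\frac{\dot X}X=\gamma X+\frac{Y+Z}{N-m}-1\ge\Lambda+\Big(\frac1{N-m}-\frac1N\Big)(Y+Z). \tag{12}$$
Thus $\int^\infty(\Lambda+Y+Z)\,dr/r<\infty$. On the other hand $T\le Y+Z$, so $\dot\Lambda\ge-(Y+Z)\Lambda$. It follows that $\Lambda$ has a positive lower bound for large $r$. This contradicts its integrability.

*Step 3: condition (ii) of Proposition 5.* Take $a_1=m'(N-1)\alpha_1$ and $\phi=\phi_{N,a_1,\alpha_1}$. On the part of $(0,\alpha_1)$ where $\phi$ is finite,
$$-(\phi^m)'=m'\Big(f(t,\phi)-\frac{N-1}r\phi^{m-1}\Big)\ge t^p-\frac{1+\phi^m}{\alpha_1}.$$
Integration gives $1+\phi(t)^m\ge e^{-1}\int_t^{\alpha_1}\tau^p\,d\tau$. So (ii) holds for large $\alpha_1$, and Proposition 5 applies. ∎

## 5. An integral estimate at the Sobolev exponent

When $p=m^*$ and $q<q_c$, the gradient term disappears under blow-up, and the limit equation has positive solutions. The following estimate excludes such blow-up.

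**Lemma 7.** *Let $m<N$, $p=m^*$, $q_*<q<q_c$ and $M>0$. Every positive solution of (1) in $B_2(x_0)$ satisfies*
$$\int_{B_1(x_0)}u^{\frac N{N-m}}|\nabla u|^q\le C(N,m,q,M).$$

*Proof.* Put $s=1+u$, $w=|\nabla u|$, $\sigma=q(p+1)/m$, and
$$\mathsf X=\frac{w^m}s,\qquad \mathsf Y=s^p,\qquad \mathsf Z=Mw^q,$$
$$E=w^m+s^{p+1},\qquad H=\mathsf X+\mathsf Y=\frac Es,\qquad S=E^{q/m}.$$
Then $\mathsf Z+s^\sigma$ is comparable to $S$, and $f=\mathsf Y+\mathsf Z+O(s^{p-1})$.

The assumption on $q$ says that $p-\frac1{N-1}<\sigma<p$. Since $1\le s\le E^{1/(p+1)}$, it follows that
$$S=o(H)\quad\text{and}\quad s^{p-1}=o(S)\qquad\text{as }E\to\infty. \tag{13}$$

*Step 1: a pointwise inequality on $\{w>0\}$.* We have $q<q_c=(m-1)(N+m')/N<q^*$, so $\delta<0$. Take $\lambda_1=\gamma$, $\lambda_2=1/N$, and $\lambda_3$ slightly larger than $g$. By (10),
$$Q(\mathsf X,\mathsf Y,\mathsf Z)\ge c_1\mathsf ZH\qquad\text{with }c_1>0.$$
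From now on $\Sigma,P,T,Q$ are evaluated at $(\mathsf X,\mathsf Y,\mathsf Z)$.

Apply Lemma 1 with $h=(N-1)(\Sigma+\tau s^\sigma)$, where $0<\tau<1$. We compute
$$\frac{h-\mu wh_w}{N-1}=P+\tau s^\sigma,\qquad \frac{w^mh_t}{N-1}=-\gamma\mathsf X^2+\frac pN\mathsf X\mathsf Y+\tau\sigma s^\sigma\mathsf X.$$
By the definition of $Q$ in (7),
$$\frac{\mathcal G}{N-1}=Q+\tau s^\sigma\big(T+N\Sigma-\mathsf Y-\mathsf Z-\sigma\mathsf X\big)+N\tau^2s^{2\sigma}+O\big(s^{p-1}(H+S)\big).$$
The bracket equals $\mathsf Y+(N\gamma-1-\sigma)\mathsf X+O(\mathsf Z)$. Using (13),
$$\frac{\mathcal G}{N-1}\ge c_1\mathsf ZH+\tau s^\sigma\big(H-(2+\sigma)\mathsf X\big)-o(SH).$$
For a small fixed $\tau$, the first two terms add up to at least $cSH$. This is clear where $(2+\sigma)\mathsf X\le H/2$. Elsewhere $w^m\ge cE$, so $\mathsf Z\ge cS\ge cs^\sigma$, and the first term dominates.

Next,
$$\mathcal B=b\,\mathsf X+O(S),\qquad b:=\gamma\big(2N-(N-1)m'\big)=p-\frac N{N-m}.$$
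Since $J\cdot\nabla u=w^m\zeta$, we have $s^b\operatorname{div}(s^{-b}J)=\operatorname{div}J-b\mathsf X\zeta$. Also $|\zeta|\le w^{1-m}|J|$, and $\mathcal G$ is bounded wherever $E$ is bounded. Lemma 1, Young's inequality and (13) therefore give, for some constant $E_0$,
$$s^b\operatorname{div}(s^{-b}J)\ge cSH+\frac{c_0}2w^{2-2m}|J|^2-C\mathbf 1_{\{E\le E_0\}}. \tag{14}$$

*Step 2: integration.* Set
$$\theta=\frac{q-m+1}m+\frac1N>0,\qquad j=2+\frac{2(|b|+2)}\theta.$$
Let $\eta\in C_c^\infty(B_2(x_0))$ satisfy $0\le\eta\le1$ and $\eta=1$ on $B_1(x_0)$. Let $\chi$ be smooth and nondecreasing, with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. Multiply (14) by $s^{-b}\eta^j\chi(w/\epsilon)$ and integrate by parts.

We have $J\cdot\nabla w\ge\mu w\,\xi(\xi-\Theta)\ge-\mu w\Theta^2/4$. Hence
$$-J\cdot\nabla\big(\chi(w/\epsilon)\big)\le C\Theta^2\,\mathbf 1_{\{\epsilon<w<2\epsilon\}}.$$
Since $\Theta$ is locally bounded, the integral of the right side against $s^{-b}\eta^j$ tends to $0$ as $\epsilon\to0$. For the other cutoff term,
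$$|J\cdot\nabla\eta^j|\le\frac{c_0}2\eta^jw^{2-2m}|J|^2+C\eta^{j-2}w^{2m-2}.$$
Absorb the first term and let $\epsilon\to0$. This gives
$$\int_{\{w>0\}}\eta^js^{-b}SH\le C+C_1\int_{\{w>0\}}\eta^{j-2}s^{-b}w^{2m-2}.$$

Since $\frac1{p+1}=\frac1m-\frac1N$, we have $w^{2m-2}\le E^{-\theta}SH$. So the part of the last integral where $\eta^2E^\theta\ge2C_1$ is absorbed on the left. On the remaining set the integrand is at most $\eta^{j-2}E^{|b|+2}\le C$, by the choice of $j$. Finally, $s^{-b}SH\ge s^{p-b}w^q\ge u^{N/(N-m)}w^q$. ∎

## 6. Proofs of Theorems A, C and D

**Proposition 8.** *Let $p>m-1$ and suppose (1) has a positive entire solution $u$. Assume one of the following:*

*(a) $q>q_c$ and $M>0$;*

*(b) $q=q_c$ and $M\in\mathbb R$;*

*(c) $m<N$, $p\le m^*$, $q_*<q<q_c$ and $M>0$.*

*Then (1) has a nontrivial nonnegative solution in $W^{1,\infty}(\mathbb R^N)$.*

*Proof.* (a) Note that $q>q_c>m-1$. Suppose $\nabla u$ is unbounded. Apply (F4) to $|\nabla u|^{q-m+1}$, obtaining points $x_j$ with $G_j=|\nabla u(x_j)|\to\infty$. Put $\ell_j=G_j^{m-1-q}$ and
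$$v_j(y)=\frac{u(x_j+\ell_jy)-u(x_j)}{\ell_jG_j},\qquad F_j(y)=G_j^{-q/p}u(x_j+\ell_jy).$$
Then $|\nabla v_j(0)|=1$, and in $B_j$ we have
$$-\Delta_mv_j=F_j^p+M|\nabla v_j|^q,\qquad|\nabla v_j|\le C,\qquad |\nabla F_j|\le CG_j^{m-q-q/p}\to0.$$
The divergence theorem gives $\int_{B_\rho}F_j^p\le C\rho^{N-1}$. So $\limsup F_j(0)^p\le C/\rho$ for every $\rho$, and $F_j\to0$ locally uniformly. The limit of $v_j$ contradicts Lemma 3.

Thus $\nabla u$ is bounded. The divergence theorem then bounds $\int_{B_1(x)}u^p$ uniformly in $x$, so $u$ is bounded too.

(b), (c) Let $\mathcal M=u^{\frac{p-m+1}m}+|\nabla u|^{\frac{p-m+1}{p+1}}$. If $\mathcal M$ is bounded, we are done. Otherwise (F4) gives points $x_j$ with $\ell_j=1/\mathcal M(x_j)\to0$. The rescalings $v_j$ in (2), centred at $x_j$, satisfy $\mathcal M[v_j](0)=1$ and $\mathcal M[v_j]\le2$ in $B_j$. They converge to a nontrivial nonnegative $v\in W^{1,\infty}(\mathbb R^N)$.

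In case (b), $v$ solves (1), as required.

In case (c), $-\Delta_mv=v^p$. If $p<m^*$, this contradicts Proposition 6. If $p=m^*$, Lemma 7 gives, for every $\rho$ and large $j$,
$$\int_{B_\rho}v_j^{\frac N{N-m}}|\nabla v_j|^q=\ell_j^{\frac{N(q-m+1)}m}\int_{B_{\rho\ell_j}(x_j)}u^{\frac N{N-m}}|\nabla u|^q\le C\ell_j^{\frac{N(q-m+1)}m}\to0.$$
So $v$ is constant, and then $v=0$ by its equation. This is a contradiction. ∎

### Proof of Theorem A

By (F3) we may assume $p>m-1$. If $q>q_*$, the theorem follows from Propositions 8 and 6.

Let $0<q\le q_*$, and let $u$ be a positive entire solution. Put $v=\log(1+u)$. Distinguishing $u\ge1$ from $u<1$, and using $q\le q_*<m$, we get
$$\begin{aligned}-\Delta_mv&=\frac{u^p+M|\nabla u|^q}{(1+u)^{m-1}}+(m-1)|\nabla v|^m\\&\ge c\min\{1,|\nabla v|^q\}+(m-1)|\nabla v|^m\ge c|\nabla v|^{q_*}.\end{aligned}$$
Test with $\eta^N$, where $\eta$ is a standard cutoff equal to $1$ on $B_\rho$ and supported in $B_{2\rho}$. Hölder's inequality gives
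$$\int|\nabla v|^{q_*}\eta^N\le C\Big(\int_{B_{2\rho}\setminus B_\rho}|\nabla v|^{q_*}\eta^N\Big)^{\frac{N-1}N},$$
with $C$ independent of $\rho$. Hence $\int_{\mathbb R^N}|\nabla v|^{q_*}$ is finite, and letting $\rho\to\infty$ shows that it is zero. But a positive constant does not solve (1). ∎

### Proof of Theorem C

Suppose there is no positive radial entire solution. Then all profiles $(N,0,\alpha)$ terminate. By Propositions 5 and 8, it suffices to verify condition (ii) with $a_1=0$ and $\alpha_1=\alpha$ large.

If $q=q_c$, scaling gives $\phi_{N,0,\alpha}(t)=\alpha^{(p+1)/m}\phi_{N,0,1}(t/\alpha)$. Condition (ii) follows since $\phi_{N,0,1}(0)>0$.

Let $q>q_c$ and $M>0$. With $Z=MrW^{q-m+1}$ and $k=\mu q-1$,
$$(W^{m-1})'=U^p+(Z-N+1)\frac{W^{m-1}}r. \tag{15}$$
Define $r_0$ by $\alpha^{p\mu}r_0^{m'}=\alpha/2$. Then $r_0=c\alpha^{-(p-m+1)/m}\to0$ as $\alpha\to\infty$.

As long as $r\le r_0$ and $Z\le N-1$, we have $W^{m-1}\le\alpha^pr$, and hence $U\ge\alpha/2$. In particular the profile cannot terminate in this range. Moreover $W^{m-1}\ge(\alpha/2)^pr/N$, so $Z\ge c\alpha^{pk}r^{1+k}$. At $r=r_0$ this lower bound equals $c\alpha^{q(p+1)/m-p}$, which tends to $\infty$.

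So for large $\alpha$, $Z$ reaches $N-1$ at some $r_1<r_0$ with $U(r_1)\ge\alpha/2$. By (15), $W$ and $Z$ increase from then on. Therefore
$$\phi_{N,0,\alpha}\ge W(r_1)\ge\Big(\frac{N-1}{Mr_0}\Big)^{\frac1{q-m+1}}\quad\text{on }[0,\alpha/2].$$
This proves (ii). ∎

### Proof of Theorem D

Suppose the estimate fails. Apply (F4) to its left side $\mathcal M$, along a sequence of solutions $u_j$ with coefficients $M_j$. We obtain points $x_j$ and scales $\ell_j=1/\mathcal M(x_j)$. The functions $v_j=u_j(x_j+\ell_j\cdot)/u_j(x_j)$ satisfy $v_j(0)=1$ and, in $B_j$,
$$-\Delta_mv_j=A_jv_j^p+D_j|\nabla v_j|^q,$$
where $A_j=\ell_j^mu_j(x_j)^{p-m+1}$ and $D_j=M_j\ell_j^{m-q}u_j(x_j)^{q-m+1}$. Moreover,
$$\frac{|\nabla v_j|}{v_j}+A_j^{1/m}v_j^{\frac{p-m+1}m}+D_j|\nabla v_j|^{q-m+1}\quad\text{is at most $2$ in $B_j$ and equals $1$ at $0$.} \tag{16}$$
We may assume $A_j\to A\in[0,1]$ and $D_j\to D\in[0,\infty]$.

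*Case $D<\infty$.* Since $e^{-2|y|}\le v_j\le e^{2|y|}$, the limit $v$ is a positive entire solution of $-\Delta_mv=Av^p+D|\nabla v|^q$.

If $A>0$, then $v\in W^{1,\infty}(\mathbb R^N)$ by (16), and a dilation of $v$ solves (1) with some $M\ge0$. This contradicts Proposition 6, or (F3) when $N\le m$.

If $A=0$, then $v$ is constant, by Lemma 3 when $D>0$ and by (F2) when $D=0$. This contradicts (16) at the origin.

*Case $D=\infty$.* Put $\beta_j=D_j^{1/(q-m+1)}$ and $\tilde v_j=\beta_j(v_j-1)$. By (16), $|\nabla\tilde v_j|\le C$, so $v_j\to1$ in $C^1_{\rm loc}$. Also
$$-\Delta_m\tilde v_j=\beta_j^{m-1}A_jv_j^p+|\nabla\tilde v_j|^q .$$
Integrating over $B_\rho$ gives $\limsup\beta_j^{m-1}A_j\le C/\rho$ for every $\rho$. Thus $\beta_j^{m-1}A_j\to0$, and (16) yields $|\nabla\tilde v_j(0)|\to1$. The limit of $\tilde v_j$ contradicts Lemma 3. ∎

## 7. Proof of Theorem B

In both cases $q>q_c$. By (2), it suffices to find one $M>0$ for which the profile $(N,0,1)$ does not terminate. We use the notation of Section 4.

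### Step 1: $p>m^*$, or $p=m^*$ and $q>q^*$

We first choose $\lambda_1,\lambda_2,\lambda_3$ and $\epsilon_0\in(0,1)$, independent of $M$, so that $\Lambda<0$ for small $r>0$ and
$$Q<0\quad\text{whenever } X,Y\ge0,\ \ |\Lambda|\le\tfrac12,\ \ 0<Z\le\epsilon_0. \tag{17}$$

- If $p>m^*$, take $\lambda_3=0$, $\lambda_1$ slightly larger than $\gamma$, and $\lambda_2$ slightly smaller than $1/N$. The coefficients of $X^2$, $XY$ and $Y^2$ in (8) are then negative, which gives (17). Also $\Lambda(0+)=N\lambda_2-1<0$.
- If $p=m^*$ and $q>q^*$, take $\lambda_1=\gamma$, $\lambda_2=1/N$, and $\lambda_3$ slightly smaller than $g$. Since $\delta>0$, formula (10) gives (17). Then $\Lambda<0$ for small $r$ by (11).

Let $(0,r_*)\subset(0,R)$ be the maximal interval on which $\Lambda<0$ and $Z<\epsilon_0$. On it $X,Y\le C$ and $U\le1$. By (15),
$$\Big(\frac{W^m}{m'}+\frac{U^{p+1}}{p+1}\Big)'=(Z-N+1)\frac{W^m}r\le0,$$
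so also $W\le C$. These constants do not depend on $M$. Now
$$Z=MX^{q/m}Y^{1-q/m}U^{q(p+1)/m-p}=MXUW^{q-m}.$$
Use the first expression if $q\le m$ and the second if $q>m$. We get $Z\le CM\le\epsilon_0/2$ for small $M$.

If $r_*<R$, then $\Lambda(r_*)=0$ and $\dot\Lambda(r_*)=Q<0$, which is impossible. So $r_*=R$. Since $W$ and $X=-rU'/U$ are bounded, $R=\infty$.

### Step 2: $q>q^*$ and $p$ slightly below $m^*$

We use a shooting argument of Ważewski type in the parameter $M$. Keep the $\lambda_i$ chosen in Step 1 for $p=m^*$. Let
$$\mathcal D=\Big\{|\gamma X-1|\le\vartheta,\quad Y,Z\ge0,\quad Y+Z\le\tfrac12(N-m)\vartheta\Big\}.$$
We have $N-m^*/\gamma=-m'<0$, and $\kappa<0$ because $q>q_*$. So we can fix $\vartheta>0$ so small that, for $p$ near $m^*$, the following hold in $\mathcal D$:
$$\dot Y\le0,\qquad\dot Z\le0,\qquad |\Lambda|\le\tfrac12,\qquad Z\le\epsilon_0,\qquad T\le-\frac1{2\gamma}.$$
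By the identity in (12), $\dot X>0$ on the upper face $\gamma X=1+\vartheta$, and $\dot X<0$ on the lower face $\gamma X=1-\vartheta$. Thus an orbit can leave $\mathcal D$ only through one of these faces, and it does so transversally. An orbit that remains in $\mathcal D$ has $R=\infty$, because $X$ and $W=XU/r$ stay bounded.

For $(p,M)=(m^*,0)$, the profile is the Aubin–Talenti function $U=(1+cr^{m'})^{-(N-m)/m}$. Its orbit tends to $(1/\gamma,0,0)$. By continuous dependence there are $r_1,M_1>0$ such that
$$|\gamma X-1|<\vartheta\quad\text{and}\quad Y+Z<\tfrac12(N-m)\vartheta\qquad\text{at }r=r_1,$$
for all $p$ near $m^*$ and all $M\in[0,M_1]$. We take $M_1$ small enough for Step 1 to apply at $p=m^*$. Consider the first exit from $\mathcal D$ after $r_1$. By transversality, exit through a given face is an open condition on $(p,M)$.

*The endpoint $M=M_1$.* For $p=m^*$, Step 1 gives $\Lambda<0$ for all $r$, so $\gamma X<1$. Inside $\mathcal D$, (7) and (17) give $\dot\Lambda\le\Lambda/(2\gamma)$. Since $\Lambda$ is bounded in $\mathcal D$, the orbit must leave, and it leaves through the lower face. The same then holds for $(p,M_1)$ with $m^*-\varepsilon<p<m^*$, if $\varepsilon$ is small. Fix such a $p$.

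*The endpoint $M=0$.* The profile terminates by Proposition 6, so its orbit leaves $\mathcal D$. Step 1 of the proof of that proposition gives $\gamma X>1-Y/N$, which exceeds $1-\vartheta$ in $\mathcal D$. So the orbit leaves through the upper face.

The two kinds of exit therefore define disjoint, nonempty, relatively open subsets of $[0,M_1]$. By connectedness, some $M\in(0,M_1)$ belongs to neither. Its orbit remains in $\mathcal D$, so its profile does not terminate. ∎
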